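\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\def\e{\varepsilon}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\av#1{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill\qed\medskip}

\begin{document}
\title{Diffusion in aperiodic staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On every zigzag staircase satisfying a mild growth condition, almost every orbit in almost every direction stays within $(\log T)^{2+\e}$ steps of its starting point up to time $T$. For stationary zigzag staircases the displacement at time $T$ is $O(\log T)$ in probability, and this bound is optimal. Arbitrary staircases with independent random sides spread at most diffusively.
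\end{abstract}
\maketitle

\section{Introduction}
A staircase is a translation surface of infinite area built from a bi-infinite chain of rectangles. Troubetzkoy \cite{Tr} proved that the straight-line flow on a random staircase is recurrent in almost every direction. His argument waits for long, nearly periodic stretches of the staircase, and it gives no rate. As in the wind-tree model and the Lorentz gas, the question behind recurrence is quantitative: how far does an orbit travel in time $T$?

For periodic surfaces this is answered by renormalizing a compact quotient. The displacement is typically a power of $T$, given by a Lyapunov exponent \cite{DeHuLe}; see \cite{HoWe} and \cite{FrUl} for periodic staircases. The regular staircase of \cite{HoHuWe} is an exception. Its flow reduces to a skew product over a circle rotation, so its displacement has order $\log T$ by a theorem of Kesten \cite{Ke}, and very fine results are available \cite{DoSa}. An aperiodic staircase has no compact quotient. The results we know of in this case are qualitative: recurrence for almost every parameter, and ergodic properties for Baire generic parameters \cite{Tr}, \cite{Ma}, \cite{MaTr}.

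We prove diffusion bounds without periodicity. The main results, Theorems \ref{every} and \ref{stationary}, concern zigzag staircases, which are obtained from the regular staircase by changing the widths and heights of its steps. This destroys the underlying rotation, and for random sides one might expect the behavior of a random walk. We show instead that the motion stays logarithmically slow, for every choice of sides subject to a growth condition. The proof uses univalent functions rather than renormalization. Theorem \ref{ohm} is a complement which covers the general random staircases of \cite{Tr}: their diffusion exponent is at most $1/2$.

\section{Arbitrary staircases}
We recall the construction of \cite{Tr}. Let $v_n=(l_n,h_n,l'_n,h'_n)$, $n\in\Z$, with $h_n,l'_n>0$ and $l_n,h'_n\ge0$. The $n$th row consists, from left to right, of rectangles $R^l_n,R_n,R^r_n$ of height $h_n$ and widths $l'_{n-1},l_n,l'_n$. On top of $R^r_n$ sits a rectangle $R'_n$ of width $l'_n$ and height $h'_n$, and on top of that sits $R^l_{n+1}$. Each maximal horizontal or vertical strip of rectangles is closed up into a cylinder, and the corners are removed. This is the staircase $S$.

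We call $S_n=R^l_n\cup R_n\cup R^r_n\cup R'_n$ the $n$th \emph{step}, and write $|S_n|$ for its area. Let $\psi_T$ be the unit speed flow in the direction $\theta$. The \emph{displacement} $X_T=X_T(p,\theta)$ is the index of the step containing $\psi_Tp$ minus the index of the step containing $p$, and
$$X^*_T=\max_{0\le s\le T}|X_s|.$$
Directions are measured with normalized Lebesgue measure. If $(v_n)$ has a shift invariant law $\nu$ with $\E|S_0|<\infty$, then $\PP$ denotes the probability measure proportional to $\nu\times\text{area}$ on the pairs $(v,p)$ with $p\in S_0$.

\begin{theorem}\label{ohm}
Let the $v_n$ be independent and identically distributed, with independent coordinates of finite mean. Suppose that $h_0$ has a continuous positive density on $(0,\infty)$. Then for every direction $\theta$ there is a constant $C$ such that
$$\PP(X^*_T\ge x)\le CT/x^2\qquad\text{for all } T\ge1,\ x>0.$$
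\end{theorem}

By the Borel--Cantelli lemma along $T=2^j$, it follows that almost surely $X^*_T\le T^{1/2+\e}$ for large $T$.

\section{Zigzag staircases}
A \emph{zigzag staircase} is a staircase with $l_n=h'_n=0$ for all $n$. Its step $S_n$ is a horizontal cylinder made of $R^l_n$ and $R^r_n$. We also allow each step to be sheared: its top may be shifted relative to its bottom by any $\sigma_n$ with $|\sigma_n|\le h_n$. Then $R^l_n$ and $R^r_n$ are parallelograms with angles in $[\pi/4,3\pi/4]$. The regular staircase has $h_n=l'_n=1$ and $\sigma_n=0$.

Our first main result involves no randomness.

\begin{theorem}\label{every}
Let $S$ be a zigzag staircase such that, for some $\gamma<1/2$,
$$|\log h_n|+|\log l'_n|=O(|n|^\gamma)\qquad\text{as }|n|\to\infty.$$
There is a set $\Theta$ of directions of full measure such that for $\theta\in\Theta$, almost every $p\in S$ and every $\e>0$,
$$X^*_T(p,\theta)\le(\log T)^{2+\e}\qquad\text{for all large }T.$$
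Every finite Cartesian product of flows in directions from $\Theta$ is recurrent.
\end{theorem}

At a given time the displacement is smaller still.

\begin{theorem}\label{stationary}
Let $(h_n,l'_n,\sigma_n)$ be stationary, with $\E|S_0|<\infty$ and $\E(|\log h_0|+|\log l'_0|)^\kappa<\infty$ for some $\kappa>2$. Then
$$\lim_{K\to\infty}\ \limsup_{T\to\infty}\ (\PP\times d\theta)\big(|X_T|>K\log T\big)=0.$$
\end{theorem}

The regular staircase shows that $\log T$ cannot be replaced by $o(\log T)$. Its displacement after $N$ rows is a Birkhoff sum of a $\pm1$ valued function over a rotation, and these sums divided by $\log N$ converge to a Cauchy law \cite{Ke}.

Theorem \ref{every} applies to the maps studied by M\'alaga Sabogal \cite{Ma}. Let $\varphi$ equal $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. For $\alpha\in(\R/\Z)^\Z$ define a map of $\Z\times\R/\Z$ by
$$F_\alpha(n,x)=\big(n+\varphi(x+\alpha_n),\ x+\alpha_n\big).$$

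\begin{corollary}
For every sequence $\alpha$ and almost every $s\in\R/\Z$, the first coordinate of $F^N_{\alpha+s}(n,x)$ is $O((\log N)^{2+\e})$ for almost every $(n,x)$. If the $\alpha_n$ are independent and uniform, the same holds almost surely for $F_\alpha$.
\end{corollary}

Indeed, take $h_n=1$, $l'_n=\frac12$ and $\sigma_n\equiv\frac12-\alpha_n \pmod 1$. For $\sin\theta>0$ the return map to the bottoms of the steps is $F_{\alpha+\cot\theta}$, and the return time is constant. The second assertion follows from Fubini's theorem.

\section{Proofs}
In any staircase, the union $\Gamma_n$ of the two horizontal sides of $R^l_n$ separates the steps of index less than $n$ from the others. A \emph{crossing} from $\Gamma_j$ to $\Gamma_k$ is an orbit segment which starts on $\Gamma_j$, ends on $\Gamma_k$, and meets neither in between. For $j<k$ the \emph{flux} $G_{j,k}(\theta)$ is the transverse measure of these crossings. We use three elementary facts.
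\begin{enumerate}
\item[(F1)] $G_{j,k}$ does not increase when the interval $[j,k]$ is enlarged.
\item[(F2)] The crossings from $\Gamma_k$ to $\Gamma_j$ also have measure $G_{j,k}$. This holds because the region between them has finite area, and the inflow through $\Gamma_j$ equals the outflow through $\Gamma_j$.
\item[(F3)] The number of crossings from $\Gamma_j$ to $\Gamma_k$ begun by the orbit of $p$ during $[0,T]$ has integral $TG_{j,k}$ over $p\in S$. The same holds for the reverse crossings.
\end{enumerate}

Both main results come from the following statement about a finite piece of a staircase. The important point is that its constant does not depend on the number of steps.

\begin{theorem}\label{piece}
There is an absolute constant $C_0$ with the following property. Let $t,\lambda\ge C_0$, let $2\le q\le e^t$ be an integer, and let $S$ be a zigzag staircase with $e^{-t}\le h_n,l'_n\le e^t$ for $0\le n<q$.

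{\rm(a)} If $q\ge C_0\lambda^4t^2$, then $G_{1,q}(\theta)\le e^{-t}$ outside a set of directions of measure at most $C_0/\lambda$.

{\rm(b)} Let $T\le e^t$. The set of $(p,\theta)$ whose orbit stays in $S_1\cup\dots\cup S_{q-1}$ during $[0,T]$ and satisfies $|X_T|>6\lambda^4t$ has measure at most
$$q\big(C_0\lambda^{-1/2}+e^{-t}\big)+2\sum_{0<n<q,\ |S_n|>\sqrt\lambda}|S_n|.$$
\end{theorem}

\begin{proofof}{Theorem \ref{every}}
We may assume $\gamma>0$. Fix $a\in(\gamma,\frac12)$ and apply part (a) with $q=2^j$, $t=q^a$ and $\lambda=q^{(1-2a)/8}$. The hypotheses hold for large $j$, and the exceptional measures are summable. We argue in the same way with the indices $-q\le n<0$. Since $a$ can be taken arbitrarily close to $\frac12$, (F1) shows that for almost every $\theta$ and every $a<\frac12$,
$$G_{1,n}+G_{-n,0}\le\exp(-n^a)\qquad\text{for all large }n.$$
By (F3), the points of $S_0$ which reach $\Gamma_n$ or $\Gamma_{-n}$ before time $\exp(n^a/2)$ have area at most $\exp(-n^a/2)$. This is summable, so for almost every $p\in S_0$ we have $X^*_T\le(2\log T)^{1/a}+1$ for large $T$. The hypothesis is shift invariant, so the same holds for every step. This proves the first assertion.

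Suppose that the time one map of a product of $k$ of these flows has a wandering set $W$ of positive measure. After shrinking $W$ we may assume that its points start in a bounded range of steps and obey the displacement bound for all $T\ge T_0$, with $\gamma(2+\e)<1$. The first $T$ images of $W$ are disjoint. They lie in a set of measure $\exp\big(O((\log T)^{\gamma(2+\e)})\big)=o(T)$, a contradiction.
\end{proofof}

\begin{proofof}{Theorem \ref{stationary}}
Fix $\lambda\ge C_0$ and $2<\kappa'<\kappa$. Put $t=\log T$ and $n=\lceil t^{\kappa'}\rceil$. With probability $1-O(nt^{-\kappa})=1-o(1)$, all $h_j,l'_j$ with $0\le j<4n$ lie in $[e^{-t},e^t]$.

Apply part (a) to the indices $[0,n)$ and to the indices $[3n,4n)$, with $2t$ in place of $t$ and with $(n/4C_0t^2)^{1/4}\to\infty$ in place of $\lambda$. We get $G_{1,n},G_{3n+1,4n}\le T^{-2}$ outside a set of $(v,\theta)$ of measure $o(1)$. When these bounds hold, the points of $S_n\cup\dots\cup S_{3n-1}$ which reach $\Gamma_1$ or $\Gamma_{4n}$ by time $T$ have area at most $2/T$. To the other points of these $2n$ steps we apply part (b) with $q=4n$.

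Now integrate over $v$. The exceptional set contributes $o(n)$, because the $|S_j|$ are identically distributed and integrable. By stationarity,
$$\E|S_0|\cdot(\PP\times d\theta)(|X_T|>6\lambda^4t)\le 2C_0\lambda^{-1/2}+4\,\E\big[|S_0|;\,|S_0|>\sqrt\lambda\,\big]+o(1).$$
Let $T\to\infty$ and then $\lambda\to\infty$.
\end{proofof}

\begin{proofof}{Theorem \ref{piece}}
The plan is as follows. The staircase is a double cover of a plane. We contract the direction $\theta$, so that long orbit segments become short, and follow the uniformizing coordinate of this plane during the contraction. An area identity shows that the steps remain strung out along a nearly straight band of width about $t$. The position of each point depends holomorphically on the contraction, and a holomorphic function with values in a thin band cannot move far along it.

We replace the data by the periodic extension of the data with indices $0,\dots,q-1$. This does not change $S_1,\dots,S_{q-1}$. Areas are measured over one period, $\av{\,\cdot\,}$ is the average over $n$ modulo $q$, and $C$ denotes absolute constants. Put
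$$r=1-e^{-10t},\qquad y_0=5t,\qquad H=\lambda t,\qquad\Lambda=\lambda^4t.$$
Steps 1--4 below use only $\lambda\ge10$.

\smallskip
\emph{Step 1: the planar quotient.}
Rotating every parallelogram by $\pi$ about its center respects the gluings. Let $Y$ be the quotient of $S$ by this involution. We regard functions on $Y$ as functions on $S$.

The image $Q_n$ of $S_n$ is the lower half of this cylinder with its upper circle folded. It is a closed disc with two cone points of angle $\pi$ and with two boundary vertices removed. Its two boundary arcs are the images of $\Gamma_n$ and $\Gamma_{n+1}$, and its angle at each vertex is $\pi$. Thus $Y$ is a topological plane, and all the $Q_n$ share two ideal vertices $s^+$ and $s^-$. Let $s^+$ be the one around which $n$ increases counterclockwise. If $D$ is the shift by $q$ steps, then $Y/D$ is a sphere punctured at $s^\pm$.

The flat coordinate $w$ on $Y$ is defined up to $w\mapsto\pm w+c$. Within distance $e^{-t}/2$ of $s^\pm$ the surface is a chain of half discs. There we can write $w=e^{\pm i\pi\zeta^\pm}$, with $n\le\re\zeta^\pm\le n+1$ on $Q_n$. Let $Y^0$ be the complement in $Y$ of the half discs of radius $e^{-5t}$, and let $S^0$ be its preimage in $S$.

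\smallskip
\emph{Step 2: the holomorphic family.}
For $|\tau|<1$ the coordinate $w+\tau\bar w$ defines a complex structure on $Y/D$. Its Beltrami coefficient is $\tau$ times a fixed coefficient of modulus one. By the Ahlfors--Bers theorem \cite{AhBe}, the solution of the Beltrami equation normalized at three points depends holomorphically on $\tau$. We send $s^+$ to $0$, $s^-$ to $\infty$ and a base point to $1$, and take a logarithm. This gives homeomorphisms
$$z_\tau:Y\to\C,\qquad z_\tau\circ D=z_\tau+q,$$
which are conformal for the structure $\tau$, and such that $\tau\mapsto z_\tau(p)$ is holomorphic for each $p$.

Near $s^\pm$ define $\zeta^\pm_\tau=\zeta^\pm\pm\frac1{i\pi}\log(1+\tau\bar w/w)$, so that $w+\tau\bar w=e^{\pm i\pi\zeta^\pm_\tau}$. Note that $e^{-\pi y_0}/(1-r)<e^{-5t}$. Hence, for $\tau$ in a neighborhood of the disc $\Delta=\{|\tau|\le r\}$, the whole half plane $\{\pm\im\zeta^\pm_\tau>y_0\}$ is a subset $U^\pm_\tau$ of $Y\setminus Y^0$. The maps
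$$\Psi^\pm_\tau=z_\tau\circ(\zeta^\pm_\tau)^{-1}:\{\pm\im\zeta>y_0\}\to\C$$
are univalent and have disjoint images. They are holomorphic in $\tau$, by Cauchy's formula $\Psi^\pm_\tau(\zeta)=\frac1{2\pi i}\oint z_\tau\,d\zeta^\pm_\tau/(\zeta^\pm_\tau-\zeta)$ along a fixed small loop in $Y$.

Both $e^{\pm2\pi i\zeta^\pm_\tau/q}$ and $e^{\pm2\pi iz_\tau/q}$ are local coordinates at the puncture $s^\pm$. Therefore
\begin{equation}\label{series}
\Psi^\pm_\tau(\zeta)=\zeta+b^\pm(\tau)+\sum_{k\ge1}c^\pm_k(\tau)e^{\pm2\pi ik\zeta/q},
\end{equation}
with coefficients holomorphic in $\tau$.

\smallskip
\emph{Step 3: the area identity.}
Put
$$B(\tau)=2y_0+\im\big(b^+(\tau)-b^-(\tau)\big),\qquad I_\tau(y)=\sum_\pm\int_0^q\big|(\Psi^\pm_\tau)'(x\pm iy)-1\big|^2dx,$$
and let $K_\tau=Y\setminus(U^+_\tau\cup U^-_\tau)$. The derivative $(\Psi^\pm_\tau)'$ has mean $1$ on horizontal lines. So the region between the two curves $\Psi^\pm_\tau(\R\pm iy)$ has area
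\begin{equation}\label{between}
|z_\tau(K_\tau)|+2q(y-y_0)+\int_{y_0}^yI_\tau .
\end{equation}
By \eqref{series} this area is also $qB(\tau)+2q(y-y_0)+o(1)$ as $y\to\infty$. Hence
\begin{equation}\label{area}
|z_\tau(K_\tau)|+\int_{y_0}^\infty I_\tau=qB(\tau).
\end{equation}
In particular $B$ is a nonnegative harmonic function near $\Delta$.

We mark step $n$ by the two points $A^\pm_n(\tau)=\Psi^\pm_\tau(n\pm iH)$, and we measure the straightness of the curves through them by
$$M_n(\tau)=\max_\pm\ \sup_{x\in\R\setminus\{n\}}\left|\frac{\Psi^\pm_\tau(x\pm iH)-A^\pm_n(\tau)}{x-n}-1\right|.$$
This function is continuous. It is subharmonic, being a supremum of moduli of holomorphic functions.

Let $d_n(\tau)$ be the maximum of $|(\Psi^\pm_\tau)'(x\pm iH)-1|$ over both signs and $x\in[n,n+1]$. By \eqref{series} and Parseval's formula $I_\tau$ is nonincreasing, so \eqref{area} gives $I_\tau(H-1)\le CqB(\tau)/H$. The mean value inequality on discs of radius one then gives $\av{d_n^2}\le CB/H$. Moreover $M_n$ is at most a constant times the Hardy--Littlewood maximal function of the sequence $(d_j)$ at $n$. By the $\ell^2$ maximal inequality,
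\begin{equation}\label{straight}
\av{d_n(\tau)^2}+\av{M_n(\tau)^2}\le CB(\tau)/H.
\end{equation}

Suppose that $M_n(\tau)<\frac12$. This has two consequences. First,
\begin{equation}\label{spacing}
\re\frac{A^+_k(\tau)-A^+_n(\tau)}{k-n}\ge\frac12\qquad\text{for all }k\ne n.
\end{equation}
Second, the sector $V^\pm_n=A^\pm_n+\{x+iy:\pm y\ge|x|\}$ meets the curve $\Psi^\pm_\tau(\R\pm iH)$ only at its apex. It contains points with arbitrarily large $\pm\im z$, so it lies on the same side of this curve as $s^\pm$. Thus
\begin{equation}\label{sector}
V^\pm_n\subset z_\tau(U^\pm_\tau).
\end{equation}

\smallskip
\emph{Step 4: the initial surface.}
Let $Q^H_n$ be $Q_n$ with the two half discs $\{\pm\im\zeta^\pm>H\}$ removed. Let $a_n$ be the area and $L_n$ the diameter of $z_0(Q^H_n)$. We claim that
\begin{equation}\label{initial}
B(0)\le Ct,\qquad\av{L_n}\le CH.
\end{equation}
By \eqref{between} and \eqref{area} we have $\av{a_n}\le B(0)+2H$.

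Take a shortest side of $R^l_n$. Its length is at most $e^t$, and its endpoints project to $s^+$ and $s^-$. For $0<\phi<\pi/8$ consider the isosceles triangle with this base and with base angles $\phi$. It lies in the half of $R^l_n$ adjacent to the base. So its two legs project to a simple arc $\gamma_\phi$ in $Q_n$ from $s^+$ to $s^-$. The Cauchy--Schwarz inequality in polar coordinates about the two endpoints gives
$$\int_0^{\pi/8}\operatorname{length}z_0(\gamma_\phi\cap Q^H_n)\,d\phi\le C\big(a_n\log(e^te^{\pi H})\big)^{1/2}\le C\sqrt{Ha_n}.$$
Choose a $\phi$ for which the length is at most $C\sqrt{Ha_n}$. Let $J_n$ be the union of $\gamma_\phi\cap Q^H_n$ with the two arcs $Q_n\cap\{\pm\im\zeta^\pm=H\}$. This set is connected. The image under $z_0$ of each of the two arcs has length at most $1+d_n(0)$. By \eqref{straight}, the total length $\ell_n$ of $z_0(J_n)$ satisfies
$$\av{\ell_n}\le C\sqrt{H(B(0)+H)}.$$

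The means over $x$ of $\im\Psi^+_0(x+iH)$ and $\im\Psi^-_0(x-iH)$ differ by $B(0)+2(H-y_0)$. Hence $B(0)\le\av{\ell_n}$. Since $B$ does not depend on $H$, we may use these two inequalities with $H=10t$, and we obtain $B(0)\le Ct$. For general $H$ it follows that $\av{\ell_n}\le CH$. Finally, $Q^H_n$ lies in a closed Jordan region whose boundary is contained in $J_{n-1}\cup J_n\cup J_{n+1}$. Thus $L_n\le\ell_{n-1}+\ell_n+\ell_{n+1}$, and \eqref{initial} is proved.

\smallskip
\emph{Step 5: points stay close to their marks.}
Let $m_n$ be the harmonic function on $\Delta$ with boundary values $M_n^2$, so that $M_n^2\le m_n$. Put $\beta_n=m_n(0)+(L_n/\Lambda)^{1/3}$. By \eqref{straight} and the mean value property of $B$ we have $\av{m_n(0)}\le CB(0)/H$. With \eqref{initial} this gives
\begin{equation}\label{beta}
\av{\beta_n}\le C/\lambda.
\end{equation}
To a direction $\theta$ we associate the point $\tau_\theta=-(1-2e^{-10t})e^{2i\theta}$ of $\Delta$.

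\smallskip
\noindent{\bf Claim.} \emph{Let $g=A^-_n-A^+_n$, or let $g(\tau)=z_\tau(p)-A^+_n(\tau)$ with $p\in Q_n\cap Y^0$. Outside a set of directions of measure at most $C\beta_n$,}
\begin{equation}\label{good}
m_n(\tau)<\tfrac1{12}\quad\text{\emph{and}}\quad|g(\tau)|<\Lambda\qquad\text{\emph{for all }}\tau\in[0,\tau_\theta].
\end{equation}

Wherever $m_n<\frac14$, the function $g$ omits the ray $i[0,\infty)$, by \eqref{sector}. So on this open set $u=\re\,(ig)^{1/3}$ is harmonic, and
\begin{equation}\label{root}
\tfrac12|g|^{1/3}\le u\le|g|^{1/3}.
\end{equation}
Define $f=\min(1,\,12m_n+2\Lambda^{-1/3}u)$ where $m_n<\frac14$, and $f=1$ where $m_n>\frac1{12}$. The two definitions agree on the overlap. Hence $f$ is nonnegative and continuous on $\Delta$, and superharmonic inside. Since $|g(0)|\le L_n$, we have $f(0)\le12\beta_n$. Both inequalities in \eqref{good} hold at every point where $f<1$.

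We now apply Hall's lemma (\cite{Ha}; see \cite{MaSu} for the disc): if $f\ge0$ is continuous on a closed disc centered at $0$ and superharmonic inside, then the proportion of radii which meet $\{f\ge1\}$ is at most $Cf(0)$. This proves the claim.

\smallskip
\emph{Step 6: orbits become short.}
Let $\partial_\theta$ be the derivative along the flow, and write $z=z_{\tau_\theta}$ and $\rho=|\tau_\theta|$. The map $w\mapsto w+\tau_\theta\bar w$ multiplies lengths in the direction $\theta$ by $1-\rho$ and areas by $1-\rho^2$. Since $S^0$ covers $Y^0\subset K_{\tau_\theta}$ twice, \eqref{area} gives
$$\int_{S^0}|\partial_\theta z|^2=2\,\frac{1-\rho}{1+\rho}\,|z(Y^0)|\le4e^{-10t}qB(\tau_\theta).$$
One period of $S$ has area at most $2qe^{2t}$. Therefore
\begin{equation}\label{short}
\int_{S^0}|\partial_\theta z|\le3qe^{-4t}\sqrt{B(\tau_\theta)},\qquad\text{where}\quad\int B(\tau_\theta)\,d\theta=B(0)\le Ct.
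\end{equation}
Note also that one period of $S\setminus S^0$ consists of $4q$ half discs of radius $e^{-5t}$.

\smallskip
\emph{Step 7: proof of} (b).
The points whose orbit leaves $S^0$ during $[0,T]$ have area at most $Cq(T+1)e^{-5t}$. By \eqref{short} and the invariance of area, the remaining $(p,\theta)$ with $|z(\psi_Tp)-z(p)|>1$ have measure at most $CqTe^{-4t}\sqrt t$. The sum of these two bounds is at most $qe^{-t}$.

Call $(p,\theta)$ bad if $p\in S_n\cap S^0$ with $0<n<q$ and \eqref{good} fails for $g=z_\tau(p)-A^+_n$. By the claim and \eqref{beta}, the bad pairs have measure at most
$$\sum_{0<n<q}|S_n|\min(1,C\beta_n)\le Cq\lambda^{-1/2}+\sum_{0<n<q,\ |S_n|>\sqrt\lambda}|S_n|.$$
The same bound holds for the pairs such that $(\psi_Tp,\theta)$ is bad.

Suppose that $(p,\theta)$ lies in none of these sets, that $p\in S_n$ and that $\psi_Tp\in S_k$, with $0<n,k<q$. Then $|A^+_k(\tau_\theta)-A^+_n(\tau_\theta)|\le2\Lambda+1$, and \eqref{spacing} gives $|k-n|\le6\Lambda$. This proves (b).

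\smallskip
\emph{Step 8: proof of} (a).
Call $n\in\{1,\dots,q-1\}$ a \emph{gate} for $\theta$ if $L_n<\Lambda$ and \eqref{good} holds for $g=A^-_n-A^+_n$. A given $n$ fails to be a gate on a set of directions of measure at most $C\beta_n$. By \eqref{beta}, \eqref{short} and Markov's inequality, outside a set of directions of measure $C/\lambda$ there are at least $q/2$ gates and $B(\tau_\theta)\le\Lambda$. Fix such a direction. For $p\in Y^0$ let $N_\tau(p)$ be the number of gates $n$ with $\re A^+_n(\tau)<\re z_\tau(p)$. We show that
\begin{equation}\label{speed}
|N_{\tau_\theta}(p)-N_0(p)|\le C\Lambda t\qquad\text{for every }p\in Y^0.
\end{equation}

Say that $p$ \emph{passes} the gate $n$ at $\tau\in[0,\tau_\theta]$ if $\re z_\tau(p)=\re A^+_n(\tau)$. The point $z_\tau(p)$ lies in neither of the sectors $V^\pm_n$, and their apexes are within $\Lambda$ of each other. So at such a $\tau$ the function $g=z_\tau(p)-A^+_n$ satisfies $|g|\le2\Lambda$.

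Put $\delta(\tau)=r-|\tau|$. Since $m_n(\tau)<\frac1{12}$, Harnack's inequality gives $m_n<\frac14$ within distance $\delta(\tau)/2$ of $\tau$. On that disc $u=\re\,(ig)^{1/3}$ is positive and harmonic. A second application of Harnack's inequality, together with \eqref{root}, gives $|g|\le6^3\cdot2\Lambda$ within distance $\delta(\tau)/4$ of $\tau$.

Cut $[0,\tau_\theta]$ into at most $Ct$ intervals, on each of which $\delta$ varies by a factor of at most $6/5$. Suppose that $p$ passes the gates $n$ and $k$ in the same interval. Then $|A^+_k-A^+_n|\le864\Lambda$ throughout this interval, so $|k-n|\le C\Lambda$ by \eqref{spacing}. Thus $p$ passes at most $C\Lambda$ gates in each interval, which proves \eqref{speed}.

Now take a crossing from $\Gamma_1$ to $\Gamma_q$ which stays in $S^0$. It contains a point $p$ in the step of the first gate and a point $p'$ in the step of the last gate. Since $L_n<\Lambda$ at the gates, \eqref{spacing} gives $N_0(p)\le2\Lambda+1$ and $N_0(p')\ge q/2-2\Lambda-1$. We have $q\ge C_0\Lambda t$, so for $C_0$ large \eqref{speed} yields
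$$N_{\tau_\theta}(p')-N_{\tau_\theta}(p)\ge q/4.$$
By \eqref{spacing} again, $|z(p')-z(p)|\ge1$. So the image of the crossing has length at least one.

Distinct crossings are disjoint. Hence, by \eqref{short}, those which stay in $S^0$ have transverse measure at most $3qe^{-4t}\sqrt\Lambda$. Those which leave $S^0$ have transverse measure at most the total perimeter of the removed half discs, which is at most $Cqe^{-5t}$. Since $\Lambda\le q\le e^t$, the sum is at most $e^{-t}$.
\end{proofof}

It remains to treat arbitrary staircases. Here we show that each new step adds a definite amount to the resistance $1/G$. The idea of averaging over a random phase between scatterers in series comes from the theory of disordered wires \cite{ATAF}.

\begin{proofof}{Theorem \ref{ohm}}
Horizontal and vertical orbits satisfy $X_T^*\le1$, so we exclude these directions. Put $G_n=G_{0,n}$. It is measurable with respect to the $\sigma$-algebra $\mathcal F_n$ generated by the $v_j$ with $j<n$. We first prove that $\E G_n\le C/n$. By (F2) we may assume for this purpose that $\sin\theta>0$.

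The $n$th row is a cylinder of circumference $L=l'_{n-1}+l_n+l'_n$. The crossings from $\Gamma_0$ to $\Gamma_n$ end in a subset $E^+$ of its bottom, and the crossings from $\Gamma_n$ to $\Gamma_0$ start in a subset $E^-$ of its top. Both sets are determined by $\mathcal F_n$, and both have length $G_n/\sin\theta$. If $x\in E^+$ and $x+h_n\cot\theta\in E^-$ modulo $L$, then the orbit of $x$ returns to $\Gamma_0$ without reaching $\Gamma_{n+1}$. Therefore
$$G_n-G_{n+1}\ge\sin\theta\,\big|(E^++h_n\cot\theta)\cap E^-\big|.$$

Choose $K$ so that each of the events $\{l_0\le K\}$ and $\{l'_0\le K\}$ has probability at least $\frac12$. Condition on all the sides except $h_n$. If $L\le3K$, then $h_n\cot\theta$ modulo $L$ has a density bounded below by a positive constant depending only on $K$, $\theta$ and the law of $h_0$. Moreover $\int_0^L|(E^++s)\cap E^-|\,ds=|E^+||E^-|$. So for some $c\in(0,1]$,
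$$\E[G_n-G_{n+1}\mid\mathcal F_n]\ge c\,G_n^2\,\mathbf 1_{\{l'_{n-1}\le K\}}.$$

The function $\omega(x)=x^2/(1+x)$ is increasing, convex and $1$-Lipschitz on $[0,\infty)$. Adding $G_{n-1}-G_n\ge\omega(G_{n-1})-\omega(G_n)\ge0$ to the last inequality gives
$$\E[G_{n-1}-G_{n+1}\mid\mathcal F_n]\ge c\,\omega(G_{n-1})\,\mathbf 1_{\{l'_{n-1}\le K\}}.$$
Since $l'_{n-1}$ is independent of $G_{n-1}$, Jensen's inequality yields
$$\E G_{n-1}-\E G_{n+1}\ge\tfrac c2\,\omega(\E G_{n-1}).$$
As $\E G_1\le\E l'_0<\infty$, this implies $\E G_n\le C/n$.

Let $\mathcal N$ be the total number of crossings between $\Gamma_j$ and $\Gamma_{j+n}$, for all $j\in\Z$ and in either sense, begun by the orbit of $p$ during $[0,T]$. By stationarity and (F3),
$$\E\int_{S_0}\mathcal N=2T\,\E G_n.$$
If $X^*_T\ge2n$, then $\mathcal N\ge n$. Hence $\PP(X^*_T\ge2n)\le2T\,\E G_n/(n\,\E|S_0|)\le CT/n^2$.
\end{proofof}

\section{Remarks}
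The zigzag hypothesis is used to make the quotient planar, so that there is a global uniformizing coordinate. It cannot be dropped from Theorem \ref{every}. The periodic staircase with three unit squares in each row covers a surface of genus two with one singularity \cite{FrUl}. Its diffusion exponent is the Lyapunov exponent $1/3$ of that surface \cite{Ba}, \cite{DeHuLe}.

All our results are upper bounds. The order $\log T$ in Theorem \ref{stationary} is attained by the regular staircase, but we have not shown that it is attained by every stationary zigzag staircase. The best exponent in Theorem \ref{every} lies between $1$ and $2$, and we do not know its value. When $l_n>0$ we expect the exponent $1/2$ of Theorem \ref{ohm} to be sharp, but we have no proof of this. Theorem \ref{ohm} uses the density of the heights, so it does not apply to the random square tiled staircases of \cite{Tr}.

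Harmonic and subharmonic functions on Teichm\"uller discs are the standard tool for computing Lyapunov exponents, following Kontsevich and Forni \cite{Fo}, \cite{EKZ}. The identity \eqref{area} is the classical area theorem \cite{Du}, written for two disjoint ends of a cylinder. Combining the two is what gives estimates which are uniform in the genus and valid at finite times.

\end{document}
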